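\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sW}{s\mathcal{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
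\newcommand{\bts}{\boxtimes_{s}}

\begin{document}
\title[The structure of the Witt group: a short proof]{A short proof of the structure theorem for the Witt group of slightly degenerate braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Non-degenerate braided fusion categories, taken modulo Drinfeld centers, form the Witt group $\W$ of Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO}. In \cite{DNO}, Davydov, Nikshych and Ostrik attached a similar group $\sW$ to slightly degenerate categories and determined its structure. Their theorem \cite[Proposition 5.18]{DNO} states that
\begin{equation}\label{main}
\sW=\sW_{pt}\oplus \sW_2\oplus \sW_\infty .
\end{equation}
Here $\sW_{pt}$ is generated by the pointed categories. The other two summands are generated by the completely anisotropic s-simple categories of Witt order $2$ and $\infty$, respectively; $\sW_2$ is an elementary Abelian $2$-group and $\sW_\infty$ is free Abelian of countably infinite rank. It follows that neither $\sW$ nor $\W$ has odd torsion.

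Later work showed that $\sW_2$ is infinite \cite{NRWZ} and that the natural map $\W\to\sW$ is onto \cite{JR}, and described the Witt groups over Tannakian categories \cite{JOY}. For \eqref{main} itself, the only proof we know is the original one. Its two main steps are classification theorems. The first, whose statement is due to Drinfeld, lists the subcategories of a product of s-simple categories and shows that the factors are unique \cite[Theorem 4.13]{DNO}. The second uses this to list all surjective central functors out of such a product \cite[Theorem 5.9]{DNO}, extending \cite[Theorem 5.19]{DMNO}.

The purpose of this note is to prove \eqref{main} without either classification. We replace both by one statement, Theorem~\ref{key}: \emph{in a product of a pointed category and completely anisotropic s-simple categories, no two of which are reverse to each other, every connected \'etale algebra lies in the pointed factor.} To prove it we take a single simple summand $X_0\ot\cdots\ot X_m$ of the algebra and apply the associated central functor to the objects $X_j\ot X_j^*$. An algebra in the pointed factor is too small to be Lagrangian when $m\geq 1$, so this gives all the independence asserted in \eqref{main} at once, including that of $\sW_{pt}$. The remaining general facts about $\sW$ come from comparing dimensions. In particular, we also do without the surjectivity criterion \cite[Theorem 3.12]{DNO}, the formula for the relative center of a category of modules \cite[Corollary 4.6]{DNO}, and the theorem on anisotropic representatives \cite[Theorem 5.5]{DNO}. Only definitions are assumed from \cite{DNO}.

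Several ideas are borrowed. The passage from $X$ to $X\ot X^*$ is used to study subcategories in \cite[Proposition 2.2]{DMNO} and \cite[Theorem 4.13]{DNO}; our point is to use it in the target of a central functor instead. The resulting reduction to two factors is modeled on the Goursat--Ribet lemma on subgroups of products of perfect groups \cite{Ri}. The sources of the auxiliary statements are indicated where they appear.

Section~\ref{prelim} lists the standard results that we quote and recalls the tensor product over $\sVec$.

Section~\ref{etale} treats \'etale algebras and contains Theorem~\ref{key}.

In Section~\ref{witt} we deduce \eqref{main}, with explicit bases (Theorem~\ref{structure}), and then its consequence for $\W$.

\section{Preliminaries}\label{prelim}

All categories are linear over an algebraically closed field of characteristic zero. The general results that we quote are labeled (P1)--(P6). All of them precede \cite{DNO} and are used there too.

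\subsection{Braided fusion categories}

A tensor functor $F:\A\to\B$ between fusion categories is \emph{injective} if it is fully faithful. Equivalently, $\Hom(F(X),\be)=0$ for all simple $X\not\cong\be$. The \emph{image} $F(\A)$ is the fusion subcategory formed by the summands of the objects $F(X)$. A fusion category is \emph{pointed} if its simple objects are invertible.

Let $\C$ be a fusion category with a braiding $c$. We write $\C^\rev$ for $\C$ with the braiding $c_{Y,X}^{-1}$, and $\D'$ for the centralizer in $\C$ of a fusion subcategory $\D$. Between braided categories, $\cong$ means braided equivalence. One calls $\C$ \emph{non-degenerate} if $\C'=\Vect$, and \emph{slightly degenerate} if $\C'$ is the category $\sVec$ of super vector spaces. In the second case $\delta$ denotes the odd simple object of $\C'$, and an \emph{s-subcategory} is a fusion subcategory containing $\delta$.

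\begin{enumerate}
\item[(P1)] One has $\D''=\D\vee\C'$ and
\[
\FP(\D)\FP(\D')=\FP(\C)\FP(\D\cap\C').
\]
The Drinfeld center $\Z(\A)$ of a fusion category is non-degenerate of dimension $\FP(\A)^2$. See \cite[Corollaries 3.9, 3.11 and Theorem 3.14]{DGNO} and \cite[Proposition 8.12]{ENO1}.
\item[(P2)] In a slightly degenerate category, $\delta\ot X\not\cong X$ for every simple $X$ \cite[Lemma 5.4]{Mu1}, \cite[Proposition 2.6]{ENO2}.
\item[(P3)] A braided tensor functor from a slightly degenerate category to a braided fusion category is injective \cite[Corollary 3.26]{DMNO}.
\item[(P4)] Every symmetric fusion category has a braided tensor functor to $\sVec$ \cite{De}.
\end{enumerate}

By (P2), if $X$ is a simple object of a slightly degenerate category, then $X\ot X^*$ does not contain $\delta$. As it contains $\be$ exactly once,
\begin{equation}\label{adj}
X\ot X^*\in\sVec\quad\text{only if $X$ is invertible.}
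\end{equation}

A slightly degenerate category $\C$ is \emph{s-simple} if it is not pointed and its only s-subcategories are $\sVec$ and $\C$. Its invertible objects are then $\be$ and $\delta$.

\subsection{\'Etale algebras and central functors}

An algebra $L$ in a braided fusion category $\C$ is \emph{connected \'etale} if it is commutative and separable and $\dim\Hom(\be,L)=1$. Its modules form a fusion category $\C_L$, and its dyslectic (local) modules form a braided fusion category $\C_L^0$. If $\D\subset\C$ centralizes $L$, then $X\mapsto X\ot L$ is a braided tensor functor $\D\to\C_L^0$; see \cite[Section 3]{DMNO}.

A \emph{central functor} is a tensor functor $F:\C\to\A$ to a fusion category, together with a braided lift $\C\to\Z(\A)$. Braided tensor functors are central, and so are restrictions of central functors to fusion subcategories.

\begin{enumerate}
\item[(P5)] The right adjoint of a central functor $F$ sends $\be$ to a connected \'etale algebra $L$. Thus a simple object $X$ has multiplicity $\dim\Hom(F(X),\be)$ in $L$. The functor $F:\C\to F(\C)$ is identified with the free module functor $\C\to\C_L$. Every connected \'etale algebra arises in this way, and $\FP(\C_L)=\FP(\C)/\FP(L)$. See \cite[Sections 3.2--3.4]{DMNO}.
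\item[(P6)] If $L\in\Z(\A)$ is connected \'etale, then $\Z(\A)_L^0\cong\Z(\B)$ for a fusion category $\B$ with $\FP(\B)=\FP(\A)/\FP(L)$. This is a form of Schauenburg's theorem \cite[Corollary 4.5]{Sch}; see \cite[Corollary 3.32, Propositions 5.4 and 5.8]{DMNO}.
\end{enumerate}

The category $\C$ is \emph{completely anisotropic} if it has no connected \'etale algebra other than $\be$. By (P5), this holds if and only if all central functors out of $\C$ are injective. The property passes to $\C^\rev$ and to fusion subcategories.

\subsection{Tensor product over $\sVec$}\label{product}

The object $R=\be\oplus(\delta\bt\delta)$ of $\sVec\bt\sVec$ has a unique \'etale algebra structure up to isomorphism, that of the algebra of functions on $\bZ/2\bZ$. For slightly degenerate $\C$ and $\D$, their \emph{tensor product over $\sVec$} is
\[
\C\bts\D=(\C\bt\D)_R=(\C\bt\D)_R^0,
\]
a braided fusion category of dimension $\FP(\C)\FP(\D)/2$. Up to equivalence, this operation is associative and commutative with unit $\sVec$.

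By (P3), the free module functor embeds $\C$ and $\D$ in $\C\bts\D$. The two subcategories centralize each other and share the object $\delta$. For simple $X\in\C$ and $Y\in\D$, the endomorphism space of $X\ot Y$ is $\Hom(X\bt Y,(X\bt Y)\ot R)$, which is one-dimensional by (P2). Since every module is a summand of a free one, \emph{the simple objects of $\C\bts\D$ are exactly these products $X\ot Y$}. Such a product centralizes $\C$ and $\D$ only if $X,Y\in\sVec$, so $\C\bts\D$ is slightly degenerate.

The next lemma is M\"uger's splitting argument \cite{Mu2}, as in \cite[Proposition 4.3]{DNO}.

\begin{lemma}\label{split}
Let $\D$ be a slightly degenerate s-subcategory of a slightly degenerate category $\C$. Then $\D'$ is slightly degenerate and $\C\cong\D\bts\D'$.
\end{lemma}
\begin{proof}
By (P1), $\D'\cap\D''=\D'\cap\D=\sVec$, which is the first claim. Consider the braided functor $\ot:\D\bt\D'\to\C$. For simple $X\in\D$ and $Y\in\D'$, the space $\Hom(X\ot Y,\be)$ is non-zero exactly when $X\cong Y^*\in\sVec$. So the algebra given by (P5) is $R$, and the image of the functor is $\D\bts\D'$. By (P1) this image has dimension $\FP(\C)$, so it is all of $\C$.
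\end{proof}

\section{\'Etale algebras in slightly degenerate categories}\label{etale}

\subsection{Lagrangian algebras}

Given a fusion category $\A$ and a braided tensor functor $\sVec\to\Z(\A)$, let $\Z(\A,\sVec)$ be the centralizer of its image. By (P1) and (P3), this category is slightly degenerate of dimension $\FP(\A)^2/2$. We call a category equivalent to one of these an \emph{s-center}.

\begin{lemma}\label{bound}
Let $\C$ be slightly degenerate.
\begin{enumerate}
\item[(i)] A central functor $\C\to\A$ identifies $\C$ with an s-subcategory of an s-center $\Z(\A,\sVec)$. Hence $2\FP(\C)\leq\FP(\A)^2$, and in the case of equality $\C$ is an s-center.
\item[(ii)] Every connected \'etale algebra $L\in\C$ satisfies $2\FP(L)^2\leq\FP(\C)$. Equality holds for some $L$ if and only if $\C$ is an s-center.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The lift $\C\to\Z(\A)$ is injective by (P3), and its image contains and centralizes the image of $\C'=\sVec$.

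(ii) Part (i), applied to $\C\to\C_L$, gives the inequality and shows that equality forces $\C$ to be an s-center. Conversely, let $\C=\Z(\A,\sVec)$ and let $L$ be the algebra of the forgetful functor $\C\to\A$. By (P5),
\[
\FP(L)\geq\FP(\C)/\FP(\A)=\FP(\A)/2,
\]
so $2\FP(L)^2\geq\FP(\C)$.
\end{proof}

We call $L$ \emph{Lagrangian} when equality holds in (ii). This criterion is known over any symmetric fusion category; see \cite[Section 3]{JOY}. By (ii), the category $\sVec$ is completely anisotropic and is an s-center.

\subsection{\'Etale algebras in products of s-simple categories}

The following observation occurs in the proofs of \cite[Theorem 5.13]{DMNO} and \cite[Theorem 3.6]{DNO}.

\begin{lemma}\label{mirror}
Let $F:\C\to\A$ be a central functor and let $\D_1,\D_2\subset\C$ be fusion subcategories that centralize each other. If $F$ is injective on each of them and $F(\D_1)=F(\D_2)$, then $\D_2\cong\D_1^\rev$.
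\end{lemma}
\begin{proof}
Let $\gamma_X(V):V\ot F(X)\to F(X)\ot V$ be the central structure. It is natural in $V\in\A$ and satisfies $\gamma_X(F(Y))=F(c_{Y,X})$. Transport the braiding of $\D_i$ to a braiding $b^i$ of the common image $\B$. Then $b^i_{V,F(X)}=\gamma_X(V)$ for $X\in\D_i$ and $V\in\B$. Hence, for $X\in\D_1$ and $Y\in\D_2$,
\[
b^1_{F(Y),F(X)}\circ b^2_{F(X),F(Y)}=F(c_{Y,X}\circ c_{X,Y})=\id .
\]
Every pair of objects of $\B$ is isomorphic to such a pair $(F(X),F(Y))$, so $b^2$ is the reverse of $b^1$.
\end{proof}

We come to the statement on which the proof rests.

\begin{theorem}\label{key}
Let $\cP$ be a pointed slightly degenerate category. Let $\C_1,\dots,\C_m$ be completely anisotropic s-simple categories such that $\C_i\not\cong\C_j^\rev$ whenever $i\neq j$. Then every connected \'etale algebra in
\[
\C=\cP\bts\C_1\bts\cdots\bts\C_m
\]
belongs to $\cP$.
\end{theorem}
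\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that the claim fails for $\C$. By (P5) and Section~\ref{product}, there are a central functor $F:\C\to\A$ and simple objects $X_0\in\cP$, $X_i\in\C_i$ such that
\begin{equation}\label{summand}
\Hom\big(F(X_0\ot X_1\ot\cdots\ot X_m),\,\be\big)\neq0
\end{equation}
and $X_1,\dots,X_m$ are not all in $\sVec$. Renumber the factors so that $X_m\notin\sVec$. Then $X_m$ is not invertible.

The functor $F$ is injective on each $\C_i$. It is also injective on $\C_1\bts\cdots\bts\C_{m-1}$, which is completely anisotropic by the induction hypothesis with $\cP=\sVec$. Put $Y=X_0\ot\cdots\ot X_{m-1}$. Since $X_0$ is invertible, $F(Y)$ is simple. So is $F(X_m)$, and \eqref{summand} gives
\[
F(Y)\cong F(X_m)^*\in F(\C_m).
\]
In particular $Y$ is not invertible, so some $X_j$ with $1\leq j<m$ is not invertible.

The object $X_j\ot X_j^*$ is a summand of $Y\ot Y^*$. Therefore
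\[
F(X_j\ot X_j^*)\in F(\C_j)\cap F(\C_m).
\]
By \eqref{adj}, this intersection is strictly larger than $F(\sVec)$. As $\C_j$ and $\C_m$ are s-simple, it equals both $F(\C_j)$ and $F(\C_m)$. Now Lemma~\ref{mirror} gives $\C_m\cong\C_j^\rev$, contrary to the hypothesis.
\end{proof}

\section{The Witt group $\sW$}\label{witt}

\subsection{Witt equivalence and the trivial class}

\begin{definition}[{\cite[Definition 5.1]{DNO}}]
Slightly degenerate categories $\C_1$ and $\C_2$ are \emph{Witt equivalent} if $\C_1\bts\Z_1\cong\C_2\bts\Z_2$ for some s-centers $\Z_1,\Z_2$. The set of classes $[\C]$, with the operation $[\C]+[\D]=[\C\bts\D]$, is denoted by $\sW$.
\end{definition}

The next proposition is \cite[Lemma 5.2 and Proposition 5.6]{DNO}. As there, the input is Schauenburg's theorem; Lemma~\ref{bound} reduces the rest to dimension counts.

\begin{proposition}\label{group}
The set $\sW$ is a well defined Abelian group, with $-[\C]=[\C^\rev]$. One has $[\C]=0$ if and only if $\C$ is an s-center.
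\end{proposition}
\begin{proof}
Let $\Z_i=\Z(\A_i,\sVec)$ for $i=1,2$. By (P6),
\[
\Z_1\bts\Z_2\subset\Z(\A_1\bt\A_2)_R^0\cong\Z(\B),
\]
where $\FP(\B)^2=\FP(\Z_1)\FP(\Z_2)=2\FP(\Z_1\bts\Z_2)$. By Lemma~\ref{bound}(i), s-centers are thus closed under $\bts$. So Witt equivalence is an equivalence relation compatible with $\bts$, and s-centers have class $0=[\sVec]$.

The identity functor of $\C$ is central, so $\C\subset\Z(\C,\sVec)$. The centralizer of $\C$ there contains the standard copy of $\C^\rev$, and equals it by (P1). Lemma~\ref{split} gives $[\C]+[\C^\rev]=0$.

Finally, let $[\C]=0$, so that $\C\bts\Z_1\cong\Z(\A,\sVec)$ for some $\A$ and some s-center $\Z_1$. Choose a Lagrangian algebra $L\in\Z_1$ and view it in $\Z(\A)$. Since $\C$ centralizes $L$, we get a braided functor $\C\to\Z(\A)_L^0\cong\Z(\B)$, where now
\[
\FP(\B)^2=\frac{\FP(\A)^2}{\FP(L)^2}=\frac{\FP(\C)\FP(\Z_1)}{\FP(\Z_1)/2}=2\FP(\C).
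\]
By Lemma~\ref{bound}(i), $\C$ is an s-center.
\end{proof}

\subsection{Generators and relations}

\begin{proposition}\label{generators}
The group $\sW$ is generated by the classes of pointed categories and of completely anisotropic s-simple categories.
\end{proposition}
\begin{proof}
Let $\C$ be a slightly degenerate category of neither kind. By induction, it is enough to express $[\C]$ through categories of dimension at most $\FP(\C)-1$.

Suppose that $\C$ contains a connected \'etale algebra $L\neq\be$. Lemmas~\ref{bound}(i) and~\ref{split} give $\Z(\C_L,\sVec)\cong\C\bts\D$ with $\D$ slightly degenerate. Then $[\C]=-[\D]$ and $\FP(\D)=\FP(\C)/\FP(L)^2\leq\FP(\C)/4$.

Otherwise $\C$ is completely anisotropic, and so has an s-subcategory $\D$ different from $\sVec$ and $\C$. The symmetric category $\D\cap\D'$ is completely anisotropic, so the functor to $\sVec$ given by (P4) is injective. Thus $\D$ is slightly degenerate. By Lemma~\ref{split}, $[\C]=[\D]+[\D']$, and both $\D$ and $\D'$ are proper subcategories.
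\end{proof}

\begin{proposition}\label{relations}
Let $\C$ be as in Theorem~\ref{key}. If $[\C]=0$, then $m=0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{group} and Lemma~\ref{bound}(ii), $\C$ has a Lagrangian algebra $L$. It lies in $\cP$ by Theorem~\ref{key}. Lemma~\ref{bound}(ii), applied to $\cP$, gives
\[
\FP(\C)=2\FP(L)^2\leq\FP(\cP).
\]
Hence $\C=\cP$.
\end{proof}

\subsection{An infinite family of generators}

To find the rank of $\sW_\infty$ we use categories considered in \cite[Section 6.4]{DMNO} and \cite[Section 5.5]{DNO}.

\begin{lemma}\label{family}
There are infinitely many inequivalent completely anisotropic s-simple categories $\cS$ with $\cS\not\cong\cS^\rev$.
\end{lemma}
\begin{proof}
For a simple object $X$ of a braided fusion category, let $\lambda(X)$ be the scalar by which the double braiding acts on $\Hom(X^*\ot X,\be)$. Reversing the braiding inverts it, and in a ribbon category it equals $\theta_X^{-2}$. It is $1$ if $X$ is in the symmetric center. It is also $1$ if $X$ is a summand of a connected \'etale algebra $L$, because the pairing $L\ot L\to L\to\be$ is invariant under the braiding and non-degenerate \cite[Remark 3.4]{DMNO}.

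Let $p\geq5$ be prime. The integer spin part $\mathcal{T}_p$ of the ribbon category $\C(sl(2),p-2)$ has simple objects $V_0=\be,V_1,\dots,V_{(p-3)/2}$, with
\[
\theta_{V_s}=\zeta^{s(s+1)},\qquad \FP(V_s)=\frac{\sin((2s+1)\pi/p)}{\sin(\pi/p)},
\]
where $\zeta$ is a primitive $p$th root of unity. Its fusion rules show that $V_1$ generates $\mathcal{T}_p$ and occurs in $V_s\ot V_s$ for every $s>0$; see \cite[Section 3.3]{BK}.

Put $\cS_p=\mathcal{T}_p\bt\sVec$. For $s>0$ we have $\lambda(V_s)=\lambda(V_s\ot\delta)\neq1$. So the symmetric center and all connected \'etale algebras of $\cS_p$ lie in $\sVec$, that is, $\cS_p$ is slightly degenerate and completely anisotropic. It is s-simple by the fusion rules. The dimensions of the $V_s$ are distinct, so an equivalence $\cS_p\cong\cS_p^\rev$ would send $V_1$ to $V_1$ or $V_1\ot\delta$. This would give $\zeta^{-4}=\zeta^4$, which is false. Lastly, $\cS_p$ has $p-1$ simple objects, so different primes give inequivalent categories.
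\end{proof}

\subsection{The structure theorem}

Consider the equivalence classes of completely anisotropic s-simple categories. Let $\Sigma_2$ be the set of those with $\cS\cong\cS^\rev$. The others fall into pairs $\{\cS,\cS^\rev\}$; let $\Sigma_\infty$ contain one member of each pair. Recall the subgroups $\sW_{pt}$, $\sW_2$ and $\sW_\infty$ from the Introduction.

\begin{theorem}\label{structure}
We have $\sW=\sW_{pt}\oplus\sW_2\oplus\sW_\infty$. The group $\sW_2$ is an elementary Abelian $2$-group with basis $\{[\cS]\}_{\cS\in\Sigma_2}$. The group $\sW_\infty$ is free Abelian of countably infinite rank, with basis $\{[\cS]\}_{\cS\in\Sigma_\infty}$.
\end{theorem}
\begin{proof}
Since $[\cS^\rev]=-[\cS]$, taking Witt classes defines a homomorphism
\[
\Phi:\ \sW_{pt}\oplus\bigoplus_{\Sigma_2}\bZ/2\bZ\oplus\bigoplus_{\Sigma_\infty}\bZ\longrightarrow\sW .
\]
It is surjective by Proposition~\ref{generators}.

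Products and reverses of pointed categories are pointed, so any element of the source has the form $x=([\cP],(n_\cS))$ with $\cP$ pointed and with $n_\cS\in\{0,1\}$ for $\cS\in\Sigma_2$. Form a list $\C_1,\dots,\C_m$ by taking $n_\cS$ copies of $\cS$ when $n_\cS>0$ and $-n_\cS$ copies of $\cS^\rev$ when $n_\cS<0$. No two entries are reverse to each other, and
\[
\Phi(x)=[\cP\bts\C_1\bts\cdots\bts\C_m].
\]
If $\Phi(x)=0$, then $m=0$ by Proposition~\ref{relations}, and so $x=0$. Thus $\Phi$ is an isomorphism.

In particular, a completely anisotropic s-simple category has Witt order $2$ if it is in $\Sigma_2$, and infinite order otherwise. So $\Phi$ maps the last two summands onto $\sW_2$ and $\sW_\infty$. The set $\Sigma_\infty$ is infinite by Lemma~\ref{family}. It is countable since, by Ocneanu rigidity, there are only countably many braided fusion categories up to equivalence \cite[Theorems 2.28 and 2.31]{ENO1}.
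\end{proof}

\subsection{Torsion in $\W$}

For completeness we pass from $\sW$ to $\W$, following \cite[Sections 5.3 and 5.4]{DNO}. This uses three facts about small categories. The subgroup $\W_{pt}\subset\W$ of pointed classes has exponent $8$ \cite[Appendix A.7]{DGNO}. Every pointed slightly degenerate category is $\cP_0\bt\sVec$ with $\cP_0$ pointed and non-degenerate \cite[Proposition 2.6]{ENO2}. The classes of the non-degenerate categories of dimension $4$ that contain $\sVec$ form a cyclic group $\W_{Ising}$ of order $16$ \cite[Section 6.4]{DMNO}.

Since $\Z(\A)\bt\sVec\cong\Z(\A\bt\sVec,\sVec)$, the rule $[\C]\mapsto[\C\bt\sVec]$ defines a homomorphism $S:\W\to\sW$, and $S(\W_{pt})=\sW_{pt}$.

\begin{corollary}
The kernel of $S$ is $\W_{Ising}$. The order of any torsion element of $\sW$ or of $\W$ divides $32$. In particular, neither group has odd torsion.
\end{corollary}
\begin{proof}
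If $S([\C])=0$, then $\C\bt\sVec\cong\Z(\A,\sVec)$ by Proposition~\ref{group}. A non-degenerate subcategory splits off \cite[Theorem 3.13]{DGNO}, so $\Z(\A)\cong\C\bt\M$, where $\M$ is non-degenerate of dimension $4$ and contains $\sVec$. Hence $[\C]=-[\M]\in\W_{Ising}$. Conversely, for any such $\M$ the category $\M\bt\sVec\subset\M\bt\M^\rev\cong\Z(\M)$ is an s-center by Lemma~\ref{bound}(i).

By Theorem~\ref{structure}, the torsion subgroup of $\sW$ is $S(\W_{pt})\oplus\sW_2$, which is killed by $8$. If $x\in\W$ has finite order, we can therefore choose $y\in\W_{pt}$ with $S(x-y)\in\sW_2$. Then $2(x-y)\in\W_{Ising}$, whence $32x=32y=0$.
\end{proof}

\end{document}
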